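\documentclass{amsart}
\usepackage{microtype,mathtools,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lift}{\mathsf{L}}
\newcommand{\Lax}{\mathsf{Lax}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tsum}{\textstyle\sum}
\newcommand{\tprod}{\textstyle\prod}

\begin{document}

\title{Synthetic Sierpi\'nski Cones and Lax Colimits}
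\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakke, Sterling, Williams, and Ye proved that a type regards every Sierpi\'nski cone as a partial map classifier once it does so for the cones on the propositions $i=1$, where $i$ ranges over a synthetic interval. We strengthen both the hypothesis side and the conclusion side of this theorem. Over an arbitrary bounded distributive lattice, and for maps as well as types, Sierpi\'nski completeness is equivalent to based Segal completeness, and it follows from the mere existence of extensions from cones to partial map classifiers. It implies a pointwise criterion: complete types invert every map of contravariant families over a simplex that is invertible at the vertices.

We deduce that in any $\infty$-topos with a strict interval, the lax colimit and the Artin glueing of a diagram of \emph{any} shape have the same Sierpi\'nski reflection. The analogous statement for two-sided joins fails for all but codiscrete types. Finally, we determine the Sierpi\'nski complete families of simplicial spaces by a horn condition. The closed ones are exactly the Segal spaces.
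\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck construction of a diagram of categories has two descriptions. It is a lax colimit, assembled from cylinders, and this tells us how to map out of it. It is also an Artin glueing, whose points are compatible systems of partial elements, and this tells us how to map into it. For the diagram $1\gets X$, the two descriptions give the \emph{Sierpi\'nski cone} and the \emph{partial map classifier} of $X$.

Both can be written in homotopy type theory with an interval $\II$. Writing $*$ for the join of types, they are the ends of a comparison map
\[
  \sigma_X\colon\quad
  X_\bot \equiv \tsum_{(i:\II)} (i=0)*X
  \longrightarrow
  \tsum_{(i:\II)} X^{(i=1)} \equiv \Lift(X).
\]
Unless the interval is degenerate, this map is not invertible for all $X$. Pugh and Sterling~\cite{PS} therefore studied the \textbf{\emph{Sierpi\'nski complete}} types, which are those orthogonal to every $\sigma_X$.

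The main theorem of Bakke, Sterling, Williams, and Ye~\cite{BSWY} says that a type is Sierpi\'nski complete as soon as it is orthogonal to the \emph{little} comparison maps $\sigma_{(i=1)}$. This had been shown for sets in~\cite{PS}. When the interval is \emph{conservative}, meaning that $i$ is determined by the proposition $i=1$, they also identify the condition with \emph{based Segal completeness}, which is orthogonality to the inclusions $(i=1)_\bot\hookrightarrow\{j\mid j\le i\}$. The present paper shows that less is needed to obtain Sierpi\'nski completeness, and that much more follows from it.

\subsection{Sierpi\'nski completeness beyond cones}

We prove the following equivalences for an arbitrary bounded distributive lattice, and for maps as well as types (Theorem~\ref{thm:main}). The theorem of~\cite{BSWY} is the marked equivalence in the case of types.
\[
  \begin{tikzcd}[column sep=large]
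    \text{little-Sierpi\'nski complete}\ar[r,Leftrightarrow,"\text{\cite{BSWY}}"]\ar[d,Leftrightarrow]
    & \text{Sierpi\'nski complete}\ar[d,Leftrightarrow]\\
    \text{based Segal complete}\ar[d,Leftrightarrow]
    & \text{extensions along each $\sigma_X$ exist}\\
    \text{vertex criterion}
  \end{tikzcd}
\]
Thus conservativity is unnecessary, and uniqueness of extensions is automatic. The last condition is the following.
\begin{quote}
  A type satisfies the \textbf{\emph{vertex criterion}} when it is orthogonal to $\sum_t A_t\to\sum_t B_t$ for every map $A\to B$ of contravariant families over a cube or simplex that is invertible at the vertices.
\end{quote}
Contravariance is meant here in a very weak sense that involves no coherence laws (Definition~\ref{def:antitone}). The map $\sigma_X$ is a one-dimensional instance, so we also obtain a short new proof of the theorem of~\cite{BSWY}.

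\subsection{Lax colimits of every shape}

The vertex criterion takes us from the diagram $1\gets X$ to all diagrams. Inside type theory we treat finite chains of maps (Corollary~\ref{cor:chains}); a chain of length one is the mapping cylinder of~\cite{BSWY}. For general shapes we work in an $\infty$-topos, where coherent diagrams are available. There we prove that the comparison from the lax colimit to the Artin glueing is inverted by the Sierpi\'nski complete types, for every diagram on every small $\infty$-category (Theorem~\ref{thm:lax}). The only assumption on the lattice is $0\neq1$.

One might hope to drop contravariance too, and so compare the two standard joins of directed spaces. This is impossible: only codiscrete types invert all the comparison maps between joins (Proposition~\ref{prop:joins}).

\subsection{The standard model}

In simplicial spaces, Sierpi\'nski completeness over a context $\Gamma$ amounts to unique filling of those inner horns $\Lambda^n_k$ whose map to $\Gamma$ factors through the $k$th degeneracy (Theorem~\ref{thm:horns}). Hence every Segal space is Sierpi\'nski complete, and the counterexamples of~\cite{BSWY} necessarily depend on a parameter. It also follows that no class of closed maps generates the localisation.

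In this model the Artin glueing of any diagram of complete types is complete, so it \emph{is} the lax colimit among complete types (Corollary~\ref{cor:all-reflections}). For other intervals we prove this last assertion only for finite chains, under the hypotheses that~\cite{BSWY} uses for mapping cylinders.

\subsection{Discussion of related work}

Our proofs exhibit maps as retracts of pushout-products. This method is due to Joyal; see Lurie~\cite[\S2.3.2]{HTT}. It was used in type theory by Riehl and Shulman~\cite{RS}, and by de Jong, Kraus, and Ljungstr\"om~\cite{dJKL}, who show that Segal types fill all inner horns uniquely. We follow the latter in treating pushout-products as fibrewise joins.

For ordinary $\infty$-categories, the comparison between the two descriptions of the Grothendieck construction is well known. It appears in Lurie's mapping simplices and relative nerves~\cite[\S\S3.2.2, 3.2.5]{HTT}, in Heuts and Moerdijk~\cite{HM}, and in Gepner, Haugseng, and Nikolaus~\cite{GHN}. Cavallo, Riehl, and Sattler~\cite{CRS} use the same weights as \S\ref{sec:lax} to straighten left fibrations of simplicial objects in an $\infty$-topos. Glueing types are central to the work on directed univalence by Weaver and Licata~\cite{WL} and by Gratzer, Weinberger, and Buchholtz~\cite{GWB}. Our concern is different: we allow arbitrary diagrams of parameterised types and an arbitrary strict lattice, and we identify exactly which types invert the comparison.

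\section{Foundational preliminaries}

Until \S\ref{sec:lax} we work in univalent foundations with higher inductive types~\cite{HoTT}, suppressing universe levels. Existence is meant in the truncated sense.

\begin{definition}
  Let $P$ be a proposition. A type $X$ is \emph{$P$-connected} when $P$ implies that $X$ is contractible. Equivalently, $X^P$ is contractible; equivalently, $X\to P*X$ is an equivalence.
\end{definition}

The type $P*X$ is the reflection of $X$ into the $P$-connected types~\cite{RSS}. Thus any map from $X$ to a $P$-connected type extends uniquely to $P*X$. We also use the equivalence $(P\lor Q)*X\simeq P*(Q*X)$ under $X$.

\begin{definition}
  Let $f\colon A\to Z$ and $p\colon E\to B$ be maps. We write $f\perp p$ when
  \[ E^Z\to E^A\times_{B^A}B^Z \]
  is an equivalence, and say that $p$ \emph{has lifts} against $f$ when this map is surjective. These notions apply to a type $C$ through the map $C\to1$.

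  We call $f$ a \emph{retract} of $g$ when there are commuting squares $f\to g\to f$ whose composite is an equivalence on both the domain and the codomain of $f$.
\end{definition}

If $f$ is a retract of $g$, then each type of solutions to a lifting problem for $f$ is a retract of one for $g$. So both orthogonality and the existence of lifts pass from $g$ to $f$. We use the following standard facts freely.

\begin{proposition}[Rijke, Shulman, and Spitters~\cite{RSS}]\label{prop:ofs}
  Given a family of maps indexed by a type, let $\mathcal R$ be the class of maps right orthogonal to all its members, and let $\mathcal L$ be the class of maps left orthogonal to $\mathcal R$. Then $(\mathcal L,\mathcal R)$ is an orthogonal factorisation system. In particular:
  \begin{enumerate}
    \item Every map factors as $q\circ l$ with $l\in\mathcal L$ and $q\in\mathcal R$.
    \item Both classes are closed under composition, and $\mathcal L\cap\mathcal R$ consists of the equivalences.
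    \item If $f,gf\in\mathcal L$ then $g\in\mathcal L$. If $g,gf\in\mathcal R$ then $f\in\mathcal R$.
  \end{enumerate}
\end{proposition}

The class $\mathcal L$ is also closed under sums indexed by any type, since a type of solutions for a sum is a product of types of solutions for the summands.

\begin{notation}
  For a family $G$ over $W$, we write $\pi_G\colon\sum_wG(w)\to W$ for the projection. For a type $Y$, we write $G*Y$ for the family $w\mapsto G(w)*Y$.
\end{notation}

\begin{lemma}\label{lem:join}
  For a family $G$ over $W$ and a map $p$, the following are equivalent:
  \begin{enumerate}
    \item $\pi_G\perp p$.
    \item $\pi_{G*Y}\perp p$ for every type $Y$.
    \item $p$ has lifts against $\pi_{G*Y}$ for every type $Y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Regard $p$ as a family $E$ over $B$. A lifting problem for $\pi_G$ consists of $b\colon W\to B$ and $e\colon\prod_w(G(w)\to E(bw))$. Its type of solutions is
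  \[ S(b,e)\equiv\tprod_{(w:W)}\tsum_{(x:E(bw))}\tprod_{(g:G(w))}e(w,g)=x. \]
  By the universal property of the join, a lifting problem for $\pi_{G*Y}$ is a triple $(b,e,\varphi)$ with $\varphi\colon Y\to S(b,e)$, and its type of solutions is
  \[ \tsum_{(s:S(b,e))}\tprod_{(y:Y)}s=\varphi(y). \]
  This is an instance of the Leibniz adjunction~\cite[Lemma~3.15, Theorem~3.16]{dJKL}. The displayed type is contractible when $S(b,e)$ is, so (1) implies (2), which implies (3). Assuming (3), take $Y\equiv S(b,e)$ and $\varphi\equiv\mathsf{id}$. The displayed type is then the proposition that $S(b,e)$ is contractible, which gives (1).
\end{proof}

\section{Antitone families in a lattice context}

Fix a bounded distributive lattice $\J$ with underlying set $\II$. We call $\J$ \emph{strict} when $0\neq1$; this is assumed only where stated.

\begin{notation}
  We write $\II/i\equiv\{j\mid j\le i\}$ and $\Delta^n\equiv\{t:\II^n\mid t_1\ge\dots\ge t_n\}$, with the conventions $t_0=1$ and $t_{n+1}=0$. Cubes and simplices are ordered coordinatewise. The \emph{vertices} of $\II^n$ are the tuples of $0$s and $1$s. Those of $\Delta^n$ are $v_0,\dots,v_n$, where $v_m$ consists of $m$ ones followed by zeros.
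\end{notation}

\subsection{Anodyne maps}

For $i:\II$, define a predicate on $\II/i$ by
\[ H_i(j)\equiv(j=0)\lor(i=1). \]
Its projection is the inclusion $\beta_i\colon(i=1)_\bot\hookrightarrow\II/i$. As observed in~\cite{PS}, the sum of the $\beta_i$ is the inner horn inclusion $\Lambda^2_1\hookrightarrow\Delta^2$.

\begin{definition}
  A map $p$ is \emph{based inner} when $\beta_i\perp p$ for all $i:\II$. A map is \emph{anodyne} when it is left orthogonal to every based inner map.
\end{definition}

A type $C$ is based Segal complete precisely when $C\to1$ is based inner. The next lemma is the source of all the anodyne maps in this paper.

\begin{lemma}\label{lem:absorb}
  Let $F$ be a family over $Z$. Suppose that for each $z:Z$ we are given an element $\ell_z:\II$, a map $h_z\colon\II/\ell_z\to Z$, and maps $\mu_{z,j}\colon F(z)\to F(h_z(j))$ for $j\le\ell_z$, such that:
  \begin{enumerate}
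    \item the map $z\mapsto h_z(\ell_z)$ and all the maps $\mu_{z,\ell_z}$ are equivalences;
    \item $F(h_z(0))$ is contractible;
    \item $F(z)$ is contractible if $\ell_z=1$.
  \end{enumerate}
  Then $\pi_F$ is anodyne.
\end{lemma}

\begin{proof}
  Define a family over $W\equiv\sum_z\II/\ell_z$ by $G(z,j)\equiv H_{\ell_z}(j)*F(z)$. Its projection is the sum over $z$ of the maps $\pi_{H_{\ell_z}*F(z)}$, so it is anodyne by Lemma~\ref{lem:join}. We show that $\pi_F$ is a retract of $\pi_G$.

  By (3), there are equivalences under $F(z)$
  \[ G(z,j)\simeq(j=0)*\bigl((\ell_z=1)*F(z)\bigr)\simeq(j=0)*F(z). \]
  By (2), the type $F(h_z(j))$ is $(j=0)$-connected. Hence $\mu_{z,j}$ extends to a map $G(z,j)\to F(h_z(j))$. Together with $h$, these extensions give a square $\pi_G\to\pi_F$. The map $z\mapsto(z,\ell_z)$ and the join constructors $F(z)\to G(z,\ell_z)$ give a square $\pi_F\to\pi_G$. The composite acts by $z\mapsto h_z(\ell_z)$ on the base and by $\mu_{z,\ell_z}$ on fibres, so it is an equivalence by (1).
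\end{proof}

\subsection{The vertex criterion}

\begin{definition}\label{def:antitone}
  A family $A$ over a poset $P$ is \emph{antitone} when it is equipped with maps $r^A_{st}\colon A_t\to A_s$ for $s\le t$ such that each $r^A_{tt}$ is an equivalence. An \emph{antitone map} $f\colon A\to B$ between such families consists of maps $f_t\colon A_t\to B_t$ and homotopies $f_s\circ r^A_{st}\sim r^B_{st}\circ f_t$. We write $\sum f\colon\sum_tA_t\to\sum_tB_t$ for its total map.
\end{definition}

The restriction maps are not required to compose, and the homotopies are subject to no conditions.

\begin{lemma}\label{lem:endpoints}
  If $f\colon A\to B$ is an antitone map over $\II$ such that $f_0$ and $f_1$ are equivalences, then $\sum f$ is anodyne.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:absorb} to $Z\equiv\sum_iB_i$ and $F(i,b)\equiv\mathsf{fib}_{f_i}(b)$, with
  \[ \ell_{(i,b)}\equiv i,\qquad h_{(i,b)}(j)\equiv(j,r^B_{ji}b). \]
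  Let $\mu$ be the map on fibres induced by the homotopy $f_jr^A_{ji}\sim r^B_{ji}f_i$. Condition (1) holds because $r^A_{ii}$ and $r^B_{ii}$ are equivalences. Conditions (2) and (3) hold because $f_0$ and $f_1$ are equivalences.
\end{proof}

\begin{theorem}\label{thm:vertex}
  Let $f\colon A\to B$ be an antitone map over $\II^n$ or $\Delta^n$. If $f_v$ is anodyne for every vertex $v$, then $\sum f$ is anodyne.
\end{theorem}

\begin{proof}
  We begin with the base $\II$. Factor each $f_i$ as an anodyne map $l_i\colon A_i\to M_i$ followed by a based inner map $q_i\colon M_i\to B_i$. For $j\le i$, orthogonality gives a diagonal
  \[
    \begin{tikzcd}[column sep=huge]
      A_i\ar[r,"l_j\circ r^A_{ji}"]\ar[d,"l_i"'] & M_j\ar[d,"q_j"]\\
      M_i\ar[r,"r^B_{ji}\circ q_i"']\ar[ur,dashed,"r^M_{ji}" description] & B_j.
    \end{tikzcd}
  \]
  When $j=i$, the upper triangle shows by cancellation that $r^M_{ii}$ is anodyne, and the lower triangle shows that it is based inner. So $r^M_{ii}$ is an equivalence, and $q$ is an antitone map.

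  The maps $q_0$ and $q_1$ are based inner, and they are anodyne by cancellation. Hence they are equivalences, and $\sum q$ is anodyne by Lemma~\ref{lem:endpoints}. As $\sum l$ is a sum of anodyne maps, the composite $\sum f$ is anodyne.

  For cubes we use induction, the case $n=0$ being trivial. Given $f$ over $\II\times\II^n$, the maps $f'_i\equiv\sum_{(t:\II^n)}f_{(i,t)}$ form an antitone map over $\II$. Both $f'_0$ and $f'_1$ are anodyne by the inductive hypothesis, so $\sum f\simeq\sum f'$ is anodyne.

  Finally, the map $\rho(t)\equiv(t_1,\,t_1\land t_2,\,\dots,\,t_1\land\dots\land t_n)$ is a monotone retraction of $\II^n$ onto $\Delta^n$ that sends vertices to vertices. For $f$ over $\Delta^n$, the map $\sum f$ is a retract of $\sum_{(t:\II^n)}f_{\rho(t)}$, to which the cubical case applies.
\end{proof}

\section{Local classes of maps}

\subsection{Based Segal = Sierpi\'nski completeness}

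We first recall the comparison map of~\cite{PS,BSWY} in fibrewise form. It is defined for $(0=1)$-connected types, which is no restriction when $\J$ is strict.

\begin{construction}
  Let $X$ be $(0=1)$-connected. Then $X^{(i=1)}$ is $(i=0)$-connected, so the constant-functions map $X\to X^{(i=1)}$ extends uniquely to a map
  \[ c_i\colon(i=0)*X\to X^{(i=1)}. \]
  The \emph{comparison map} $\sigma_X\colon X_\bot\to\Lift(X)$ is $\sum c$.
\end{construction}

\begin{observation}\label{obs:antitone}
  The map $c$ is antitone, and $c_0$ and $c_1$ are equivalences.
\end{observation}

\begin{proof}
  For $j\le i$, the implications $(i=0)\to(j=0)$ and $(j=1)\to(i=1)$ supply the restriction maps. The two composites $(i=0)*X\to X^{(j=1)}$ agree on $X$. Their codomain is $(i=0)$-connected, so they are homotopic. Both ends of $c_0$ are contractible, and both ends of $c_1$ are equivalent to $X$ under $X$.
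\end{proof}

So $\sigma_X$ is anodyne. In the other direction, every pushout-product of $\beta_i$ with a map $Y\to1$ can be recovered from a single comparison map.

\begin{lemma}\label{lem:retract}
  For $i:\II$ and any type $Y$, the type $X\equiv(i=1)*Y$ is $(0=1)$-connected, and $\pi_{H_i*Y}$ is a retract of $\sigma_X$.
\end{lemma}

\begin{proof}
  The first claim holds because $0=1$ implies $i=1$. We have $H_i(j)*Y\simeq(j=0)*X$, and we construct a diagram
  \[
    \begin{tikzcd}
      \sum_{(j\le i)}(j=0)*X\ar[r,hook]\ar[d] & X_\bot\ar[r]\ar[d,"\sigma_X"] & \sum_{(j\le i)}(j=0)*X\ar[d]\\
      \II/i\ar[r] & \Lift(X)\ar[r] & \II/i.
    \end{tikzcd}
  \]
  For $j\le i$, the equation $j=1$ forces $i=1$, so $X^{(j=1)}$ is contractible. This determines the lower left map as a map over $\II$, and makes the left square commute.

  Both right-hand horizontal maps act on the first component by $j\mapsto i\land j$. The upper one acts on the second component by the map $(j=0)*X\to(i\land j=0)*X$. The right square commutes by definition. Since $i\land j=j$ whenever $j\le i$, both horizontal composites are equivalences.
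\end{proof}

\begin{theorem}\label{thm:main}
  For any bounded distributive lattice $\J$ and any map $p$, the following are equivalent:
  \begin{enumerate}
    \item $p$ is based inner.
    \item $\sigma_{(i=1)}\perp p$ for every $i:\II$.
    \item $\sigma_X\perp p$ for every $(0=1)$-connected type $X$.
    \item $p$ has lifts against $\sigma_X$ for every $(0=1)$-connected type $X$.
    \item $\sum f\perp p$ for every antitone map $f$ over a cube or simplex that is an equivalence at each vertex.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:vertex} gives (1)$\Rightarrow$(5), and Observation~\ref{obs:antitone} gives (5)$\Rightarrow$(3). Clearly (3) implies (2) and (4).

  Lemma~\ref{lem:retract} with $Y$ empty exhibits $\beta_i$ as a retract of $\sigma_{(i=1)}$, so (2)$\Rightarrow$(1). If (4) holds, then by Lemma~\ref{lem:retract} the map $p$ has lifts against $\pi_{H_i*Y}$ for all $i$ and $Y$. Lemma~\ref{lem:join} now gives (1).
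\end{proof}

From now on, we call a type \emph{complete} when it satisfies these equivalent conditions. Complete types are Segal, and they are closed under products, pullbacks, and retracts. They form a reflective subuniverse, whose reflection inverts the anodyne maps. In particular, an anodyne map between complete types is an equivalence.

\begin{corollary}
  Let $f$ be an antitone map over a cube or simplex whose total types are complete. If $f$ is an equivalence at each vertex, then it is an equivalence everywhere.
\end{corollary}

\begin{corollary}
  Let $\Phi$ be any operation on types and maps that preserves identities and composites up to homotopy. For every $(0=1)$-connected $X$, the map
  \[ \tsum_{(i:\II)}\Phi\bigl((i=0)*X\bigr)\to\tsum_{(i:\II)}\Phi\bigl(X^{(i=1)}\bigr) \]
  is anodyne.
\end{corollary}

\begin{proof}
  The operation $\Phi$ preserves equivalences and commuting squares, so Lemma~\ref{lem:endpoints} applies to the maps $\Phi(c_i)$.
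\end{proof}

\subsection{Mapping simplices, type theoretically}

Assume in this subsection that $\J$ is strict. A \emph{telescope} $X$ of length $n$ is a type $X_0$ together with, if $n>0$, a telescope $X'[x]$ of length $n-1$ for each $x:X_0$. Let $Y_k$ be the type of tuples $(x_0,\dots,x_k)$ in $X$. The telescope presents the chain of maps $Y_0\gets\dots\gets Y_n$, and every chain is presented by its iterated fibres.

\begin{construction}
  For $n=0$, let $M(X)$ and $G(X)$ both be $X_0$. For $t=(t_1,t'):\Delta^n$ with $n>0$, define
  \begin{align*}
    M_t(X)&\equiv\tsum_{(x:X_0)}(t_1=0)*M_{t'}(X'[x]),\\
    G_t(X)&\equiv\tsum_{(x:X_0)}G_{t'}(X'[x])^{(t_1=1)}.
  \end{align*}
  We call $\sum_tM_t(X)$ the \emph{mapping simplex} of $X$, and $\sum_tG_t(X)$ its \emph{glueing}. The comparison $M_t\to G_t$ is defined recursively. On each summand it is the unique extension of $M_{t'}\to G_{t'}\to G_{t'}^{(t_1=1)}$.
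\end{construction}

For $n=1$ these are the open mapping cylinder and the relative partial map classifier of~\cite{BSWY}. To obtain a reflection, we use one result from that paper.

\begin{proposition}[{\cite{PS}; \cite[\S4, \S5.1]{BSWY}}]\label{prop:closure}
  Suppose that $i\mapsto(i=1)$ preserves finite joins, that $\{1\}\hookrightarrow\II$ is a dominance, and that Phoa's principle $\alpha(i)=\alpha(0)\lor(i\land\alpha(1))$ holds for all $\alpha\colon\II\to\II$. Then $\II$ is based Segal complete, and the based Segal complete types are closed under $\Lift$.
\end{proposition}

\begin{corollary}\label{cor:chains}
  The comparison from the mapping simplex of any telescope to its glueing is anodyne. Under the hypotheses of Proposition~\ref{prop:closure}, if every $Y_k$ is complete then the glueing is the complete reflection of the mapping simplex.
\end{corollary}

\begin{proof}
  By induction on $n$, the comparison is antitone. The restrictions are induced as in Observation~\ref{obs:antitone}. For $s\le t$, the type $G_{s'}^{(s_1=1)}$ is $(t_1=0)$-connected, so the required square need only be checked on $M_{t'}$, where it commutes by the inductive hypothesis. At the vertex $v_m$ the comparison is the identity of $Y_m$. So Theorem~\ref{thm:vertex} applies.

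  For the second claim, we show by induction that the glueing is complete. For $n=0$ it is $Y_0$. For $n>0$, let $K$ be the glueing of the telescope with its last entry removed. The equation $t_n=1$ forces every $t_k$ to be $1$, so an element of $\Delta^n\times_{\Delta^{n-1}}K$ determines a partial element of $Y_{n-1}$ defined on $t_n=1$. The last entry of the glueing is a lift of this partial element to $Y_n$. Hence
  \[ \tsum_tG_t(X)\simeq\bigl(\Delta^n\times_{\Delta^{n-1}}K\bigr)\times_{\Lift(Y_{n-1})}\Lift(Y_n). \]
  Simplices are retracts of cubes, so all the types on the right are complete.
\end{proof}

\subsection{Two limits of the equivalence}

Theorem~\ref{thm:main} allows us either to restrict to the little maps or to drop uniqueness. We cannot do both.

\begin{observation}
  The type $\Prop$ has lifts against every $\sigma_{(i=1)}$, but it is complete only if every $i:\II$ is $0$ or $1$.
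\end{observation}

\begin{proof}
  The little maps are embeddings, and a predicate extends along an embedding by direct image. If $\beta_i\perp\Prop$, then $H_i$ is the true predicate, since the two agree on the domain of $\beta_i$. Evaluate at $j=i$.
\end{proof}

Nor can we omit antitonicity from condition (5). Let $\J$ be strict. The \emph{geometric join} $X\diamond Y$ is the colimit of
\[ X\gets X\times Y\xrightarrow{\,0\,}\II\times X\times Y\xleftarrow{\,1\,}X\times Y\to Y, \]
and the \emph{logical join} is $X\star Y\equiv\sum_iX^{(i=0)}\times Y^{(i=1)}$. Constant functions give a map $X\diamond Y\to X\star Y$ over $\II$ that is invertible over $0$ and $1$. For $X=1$ it is $\sigma_Y$. Its classical counterpart is a categorical equivalence~\cite[\S4.2.1]{HTT}.

\begin{proposition}\label{prop:joins}
  Let $\J$ be strict, and write $\partial a\equiv(a=0)\lor(a=1)$. For a type $C$, the following are equivalent:
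  \begin{enumerate}
    \item $C$ is orthogonal to $\sum f$ for every fibrewise map $f$ over $\II$ such that $f_0$ and $f_1$ are equivalences.
    \item $C$ is orthogonal to $X\diamond Y\to X\star Y$ for all $X$ and $Y$.
    \item $C$ is orthogonal to $\partial a\to1$ for all $a:\II$.
  \end{enumerate}
  Such a type is codiscrete, in the sense that $C^\II\to C\times C$ is an equivalence.
\end{proposition}

\begin{proof}
  Clearly (1) implies (2). Assume (2), and take $X\equiv(a=0)$ and $Y\equiv(a=1)$. Then $X\times Y$ is empty, so $X\diamond Y\simeq\partial a$. The type $X\star Y$ is a subtype of $\II$ containing $a$, and the comparison is constant at $a$. So $\partial a\to1$ is a retract of the comparison, which gives (3).

  Assume (3). A fibre $F$ of $f_i$ is $\partial i$-connected, so $F\simeq\partial i*F$, and $C$ is orthogonal to $F\to1$ by Lemma~\ref{lem:join}. Summing these maps gives (1). The last claim follows by summing the maps in (3).
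\end{proof}

\section{Lax colimits in an \texorpdfstring{$\infty$}{infinity}-topos}\label{sec:lax}

Let $\E$ be an $\infty$-topos with a strict bounded distributive lattice $\J$. The preceding results can be interpreted in $\E$ and its slices~\cite{Shulman}. A map $p$ in $\E_{/\Gamma}$ is based inner exactly when it is right orthogonal over $\Gamma$ to
\begin{equation}\label{eq:generators}
  K\times_\II\Lambda^2_1\to K\times_\II\Delta^2
\end{equation}
for every $K\to\Gamma\times\II$, where $\Delta^2\to\II$ is the first coordinate. A map $f$ of $\E$ is anodyne when, for every $\Gamma$, the map $\Gamma\times f$ is internally left orthogonal to the based inner maps of $\E_{/\Gamma}$. Anodyne maps are therefore closed under colimits in the arrow category of $\E$.

\subsection{Realisation of shapes}

A monotone map $\alpha\colon[m]\to[n]$ induces $\Delta^m\to\Delta^n$ by $(\alpha t)_k=t_{\alpha^\dagger k}$. Here $\alpha^\dagger k$ is the least $l$ with $\alpha(l)\ge k$, or $m+1$ if there is none. Let $|{-}|$ be the colimit-preserving functor from simplicial spaces to $\E$ with $|[n]|=\Delta^n$. We regard $\infty$-categories as complete Segal spaces. The formula for $\alpha t$ gives
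\begin{equation}\label{eq:weights}
  |[n]_{k/}|=\{t:\Delta^n\mid t_k=1\},\qquad |[n]_{/k}|=\{t:\Delta^n\mid t_{k+1}=0\}.
\end{equation}
Realisation need not preserve pullbacks, but it preserves those that we need.

\begin{lemma}\label{lem:basechange}
  Let $P\to D$ be a left or right fibration of small $\infty$-categories. For any map of simplicial spaces $K\to D$, the map $|K\times_DP|\to|K|\times_{|D|}|P|$ is an equivalence.
\end{lemma}

\begin{proof}
  Suppose that $P\to D$ is a left fibration. First let $K\to D$ be $\alpha\colon[m]\to[n]$. If $P$ is classified by a functor $F$ on $[n]$, then its space of simplices over $\gamma\colon[r]\to[n]$ is $F(\gamma(0))$. Thus $F\mapsto P$ preserves colimits, and $P$ is a colimit of coslices $[n]_{k/}$ in simplicial spaces over $[n]$. Both sides of the claim preserve such colimits, so we may take $P=[n]_{k/}$.

  Put $l=\alpha^\dagger k$. The right side is $\{t:\Delta^m\mid t_l=1\}$. If $l\le m$, the left side is $|[m]_{l/}|$, which is the same by~\eqref{eq:weights}. If $l=m+1$, both sides are empty by strictness.

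  For general $D$, we have just shown that the maps $|[n]\times_DP|\to\Delta^n$ form a cartesian transformation over the category of simplices of $D$. Its colimit is $|P|\to|D|$. By descent, the claim holds whenever $K$ is a simplex. It follows for all $K$ because colimits are universal. Right fibrations are treated dually, using the second half of~\eqref{eq:weights}.
\end{proof}

\subsection{The comparison map of a diagram}

Let $D$ be a small $\infty$-category and $X\colon D^\op\to\E$ a diagram. Given a presheaf $U$ and a copresheaf $V$ on $D$ with values in a slice of $\E$, we form in that slice
\[ V\otimes X\equiv\int^{e}V(e)\times X_e,\qquad \{U,X\}\equiv\int_dX_d^{U(d)}. \]
A \emph{pairing} is a natural map $U(d)\times V(e)\to\hom_D(d,e)$. It induces natural maps
\[ U(d)\times(V\otimes X)\to\int^e\hom_D(d,e)\times X_e\simeq X_d, \]
and hence a map $V\otimes X\to\{U,X\}$. These constructions commute with pullback between slices.

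\begin{construction}
  In $\E_{/|D|}$, take $U(d)\equiv|D_{d/}|$ and $V(e)\equiv|D_{/e}|$. The \emph{lax colimit} and the \emph{Artin glueing} of $X$ are
  \[ \Lax(X)\equiv V\otimes X,\qquad\Gl(X)\equiv\{U,X\}. \]
  By Lemma~\ref{lem:basechange}, $U(d)\times V(e)$ is the realisation of $D_{d/}\times_DD_{/e}$. So composition in $D$ gives a pairing, and thereby a comparison map $\sigma_X\colon\Lax(X)\to\Gl(X)$ over $|D|$.
\end{construction}

For the diagram $1\gets A$ on $[1]$, this is the map $\sigma_A\colon A_\bot\to\Lift(A)$. Some hypothesis like strictness is needed just to define it: if $0=1$ and $A$ is empty, then $A_\bot$ is a point and $\Lift(A)$ is empty.

\begin{theorem}\label{thm:lax}
  For every small $\infty$-category $D$ and every diagram $X\colon D^\op\to\E$, the map $\sigma_X\colon\Lax(X)\to\Gl(X)$ is anodyne.
\end{theorem}

\begin{proof}
  Suppose first that $D=[n]$. By~\eqref{eq:weights}, the fibres of the weights over $t:\Delta^n$ are the propositions
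  \[ U_t(k)=(t_k=1),\qquad V_t(l)=(t_{l+1}=0). \]
  For $s\le t$ there are unique natural maps $U_s\to U_t$ and $V_t\to V_s$. These induce restriction maps
  \[ V_t\otimes X\to V_s\otimes X,\qquad\{U_t,X\}\to\{U_s,X\}, \]
  which are identities when $s=t$. Each of the two composites $V_t\otimes X\to\{U_s,X\}$ is induced by a pairing of $U_s$ with $V_t$. There is at most one such pairing, since the hom-spaces of $[n]$ are propositions. Carried out in the slice over $\{(s,t)\mid s\le t\}$, this shows that $\sigma_X$ is the total map of an antitone map.

  At the vertex $v_m$, strictness identifies the weights with $\hom(-,m)$ and $\hom(m,-)$. The comparison there is the identity of $X_m$, by the Yoneda lemma. So $\sigma_X$ is anodyne by Theorem~\ref{thm:vertex}.

  For general $D$, the object $|D|$ is the colimit of the simplices $\theta\colon[n]\to D$. By universality, $\sigma_X$ is the colimit of its pullbacks $\theta^*\sigma_X$. It remains to identify $\theta^*\sigma_X$ with $\sigma_{X\theta}$.

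  The left fibration $[n]\times_DD_{d/}$ is classified by $k\mapsto\hom_D(d,\theta k)$. Hence Lemma~\ref{lem:basechange} and the first paragraph of its proof give
  \[ \theta^*U(d)\simeq|[n]\times_DD_{d/}|\simeq\int^k\hom_D(d,\theta k)\times|[n]_{k/}|. \]
  That is, the functors $[n]_{k/}\to D_{\theta k/}$ exhibit $\theta^*U$ as the left Kan extension of the corresponding weight on $[n]$. The same holds for $\theta^*V$. Therefore the outer maps in
  \[ \Lax(X\theta)\to\theta^*\Lax(X)\xrightarrow{\theta^*\sigma_X}\theta^*\Gl(X)\to\Gl(X\theta) \]
  are equivalences. Since $\theta$ preserves composition, the maps of weights respect the pairings, so the displayed composite is $\sigma_{X\theta}$.
\end{proof}

\begin{remark}
  The theorem applies in every slice of $\E$, so the diagram may depend on arbitrary parameters. These comparison maps include all the $\sigma_A$. By Theorem~\ref{thm:main}, the complete types are thus exactly those that identify lax colimits with Artin glueings in every context.
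\end{remark}

\section{Completeness in simplicial spaces}

\subsection{Based horns}

Let $0<k<n$. The inner horn is the subtype
\[ \Lambda^n_k\equiv\bigl\{t:\Delta^n\bigm| t_l=t_{l+1}\text{ for some }l\in\{0,\dots,n\}\setminus\{k\}\bigr\}. \]
The degeneracy $s_k\colon\Delta^n\to\Delta^{n-1}$ identifies the vertices $v_k$ and $v_{k+1}$; in coordinates it forgets $t_{k+1}$. The following lemma is internal and holds for any $\J$.

\begin{lemma}\label{lem:based-horn}
  The fibre of $\Lambda^n_k\hookrightarrow\Delta^n$ over each point of $\Delta^{n-1}$, taken along $s_k$, is an anodyne map.
\end{lemma}

\begin{proof}
  Fix all the coordinates except $t_{k+1}$, and put $a\equiv t_k$ and $b\equiv t_{k+2}$. The fibre of $\Delta^n$ is $Z\equiv\{j\mid b\le j\le a\}$. The horn is cut out of it by $F(j)\equiv(j=b)\lor\phi$, where $\phi$ says that $t_l=t_{l+1}$ for some $l\notin\{k,k+1\}$. The proposition $\phi$ does not depend on $j$. As $k>0$, the equation $a=1$ implies $t_0=t_1$ and hence $\phi$.

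  Set $\ell_j\equiv a$ and $h_j(w)\equiv b\lor(w\land j)$. Then $h_j(a)=j$ and $h_j(0)=b$, and $F(j)$ implies $F(h_j(w))$. So Lemma~\ref{lem:absorb} applies.
\end{proof}

Now let $\E$ be the $\infty$-topos of simplicial spaces with $\II=\Delta^1$, so that realisation is the identity. A \emph{based horn} over $\Gamma$ is an inner horn inclusion $\Lambda^n_k\hookrightarrow\Delta^n$ equipped with a map to $\Gamma$ of the form
\[ \Delta^n\xrightarrow{s_k}\Delta^{n-1}\xrightarrow{\gamma}\Gamma. \]

\begin{theorem}\label{thm:horns}
  A map in $\E_{/\Gamma}$ is based inner if and only if it is right orthogonal in $\E_{/\Gamma}$ to every based horn.
\end{theorem}

\begin{proof}
  For the forward direction, pull the map back along $\gamma$, apply Lemma~\ref{lem:based-horn} in the context $\Delta^{n-1}$, and take global sections.

  Conversely, the maps~\eqref{eq:generators} depend cocontinuously on $K$, so we may take $K=\Delta^m$. Let $i\colon[m]\to[1]$ be its map to $\II$. Then~\eqref{eq:generators} is an inclusion $Q\subseteq P$, where $P$ is the nerve of the poset
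  \[ \{(x,\epsilon)\in[m]\times[1]\mid\epsilon\le i(x)\}, \]
  and $Q$ consists of the chains on which $\epsilon$ is constantly $0$ or $i(x)$ is constantly $1$. We build $P$ from $Q$ by attaching based horns.

  A strictly increasing chain outside $Q$ has a least element of the form $(x,1)$. Call the chain \emph{long} if it contains $(x,0)$, and \emph{short} otherwise. Deleting $(x,0)$ is a bijection from long chains to short chains; call corresponding chains \emph{partners}. Order the long chains by dimension, and within each dimension by the number of elements with $\epsilon=1$, breaking ties arbitrarily.

  Consider a long chain $\tau$ of dimension $n$, with $(x,0)$ in position $k$. Its facets are of three kinds.
  \begin{enumerate}
    \item Deleting $(x,0)$ gives the partner of $\tau$.
    \item Deleting $(x,1)$ gives either a chain in $Q$ or a short chain. In the latter case its partner has dimension $n$ and fewer elements with $\epsilon=1$ than $\tau$.
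    \item Deleting any other element gives either a chain in $Q$ or a long chain of smaller dimension.
  \end{enumerate}
  By induction along the order, $Q$ together with the earlier long chains and their partners is a subcomplex that meets $\tau$ in exactly $\Lambda^n_k$.

  We have $k>0$, because $\tau$ contains an element with $i=0$, which must precede $(x,0)$. We have $k<n$, because $(x,1)$ is in position $k+1$. These two vertices have the same image in $[m]$, so the map $\tau\to\Delta^m\to\Gamma$ factors through $s_k$. Thus $Q\subseteq P$ is a finite composite of pushouts of based horns. These are pushouts along monomorphisms, and so are also pushouts of simplicial spaces.
\end{proof}

\subsection{Closed types and their glueings}

\begin{corollary}\label{cor:closed}
  A closed type in simplicial spaces is Sierpi\'nski complete if and only if it is a Segal space. More generally, any map $C\to\Gamma$ with unique fillers for all inner horns is a complete type in context $\Gamma$.
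\end{corollary}

\begin{proof}
  Over $\Gamma=1$ every inner horn is based. The closed Segal types are the Segal spaces~\cite[Appendix~A]{RS}, and they fill inner horns uniquely~\cite{dJKL}. Both claims follow from Theorem~\ref{thm:horns}.
\end{proof}

It follows that the parameter $i$ cannot be removed from the generating family.

\begin{corollary}
  There is no class $\mathcal S$ of maps of simplicial spaces such that, in every context $\Gamma$, the complete types are those internally orthogonal to $\Gamma\times s$ for all $s\in\mathcal S$.
\end{corollary}

\begin{proof}
  Suppose that $\mathcal S$ is such a class, and let $C$ be a Segal type in context $\Gamma$. For any $K\to\Gamma$, the closed type $\prod_KC$ is Segal. By Corollary~\ref{cor:closed} it is complete, and hence orthogonal to each $s\in\mathcal S$. By adjunction, $C$ is orthogonal over $\Gamma$ to $K\times s$ for every $K$. So $C$ is internally orthogonal to $\Gamma\times s$, and is therefore complete. This contradicts~\cite[\S4.1]{BSWY}, where it is shown that Segal and based Segal completeness differ in simplicial spaces.
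\end{proof}

\begin{corollary}\label{cor:all-reflections}
  Let $D$ be a small $\infty$-category and let $X\colon D^\op\to\E_{/\Gamma}$ be a diagram of complete types. Then $\Gl(X)$ is complete, and $\sigma_X$ exhibits it as the complete reflection of $\Lax(X)$.
\end{corollary}

\begin{proof}
  The map $\sigma_X$ is anodyne by Theorem~\ref{thm:lax}, and $D$ is complete by Corollary~\ref{cor:closed}. So it suffices to show that $\Gl(X)\to\Gamma\times D$ is orthogonal to based horns over $\Gamma$.

  For $K\to\Gamma\times D$, the space of lifts of $K$ to $\Gl(X)$ is the end
  \[ \int_d\operatorname{Map}_{\Gamma}(K\times_DD_{d/},X_d). \]
  Hence it is enough to show that a complete type is orthogonal over $\Gamma$ to the pullback of a based horn $\Lambda^n_k\hookrightarrow\Delta^n$ along any left fibration $P\to\Delta^n$. As in Lemma~\ref{lem:basechange}, $P$ is a colimit of coslices $[n]_{l/}$. For $l=0$ the pullback is the based horn itself. For $l>0$ it is an equivalence, since $[n]_{l/}$ is contained in $\Lambda^n_k$. Theorem~\ref{thm:horns} completes the proof.
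\end{proof}

\end{document}
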